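# Optimal carrier number of OFDM-based multi-carrier continuous-variable quantum key distribution with an arbitrary finite constellation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Orthogonal frequency division multiplexing (OFDM) lets one modulator carry $N$ subcarriers for continuous-variable quantum key distribution (CV-QKD). The existing third-order model adds intermodulation to the excess noise and limits the total secret key rate (SKR) to $O(\mu^{-1})$, where $\mu$ is the modulation index per subcarrier. Here the modulator is treated to all orders, and security is proved against collective attacks acting jointly on every emitted mode. Each subcarrier behaves as a single carrier with a known displacement and a small leakage, which has the same closed form for every finite constellation with quarter-turn symmetry. This gives a total SKR of order $\mu^{-2}$. An explicit attack shows that this order cannot be exceeded, so the optimal carrier number is $\Theta(\mu^{-2})$. For QPSK at 25 km, with the parameters of the earlier model, the gain over one carrier rises from at most 43 to more than 550.

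## 1. Introduction

OFDM is an economical way to multiplex CV-QKD, since all subcarriers share one transmitter and one receiver. However, the sinusoidal response of the IQ modulator mixes the subcarriers and limits their number. Wang et al. [1] expanded this response to third order, added the resulting modulation noise to the single-carrier excess noise, and optimized $N$ numerically. The additive treatment has since been used in a 10 GHz experiment [2] and in a terahertz proposal [3].

This treatment leaves two problems. First, Eq. (9) of [1] replaces the sum over $\Theta(N^2)$ intermodulation products by one product times their number. The noise in its Eq. (15) therefore grows as $\mu^4N^4$, and the key vanishes at $N=O(\mu^{-1})$. Distinct products are uncorrelated, and the classical theory of nonlinear distortion [4] gives $\mu^4N^2$.

Second, correcting this count does not yield a security proof. The distortion depends on the secret symbols, and part of it leaves Alice in modes that Bob never measures. Leakage through extra modes, image bands and out-of-band light is a known vulnerability [5–8]. Linear crosstalk between Gaussian sources can be handled by data processing [9] or by retaining all source modes in the analysis [10]. For correlated discrete-variable sources, one can condition on the other settings and regard the correlations as a side channel [11, 12]. To our knowledge, none of these works treats a nonlinear source in which every subcarrier couples to all others, or determines the optimal $N$.

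In this paper, the conditioning idea of [10–12] is applied to the OFDM transmitter and combined with the single-carrier method of Denys, Brown and Leverrier [13]. The new results are an all-order source model with explicit finite-$N$ errors, the resulting bound on the total SKR, and a converse of the same order.

## 2. Description of the multi-carrier CV-QKD scheme

An OFDM symbol occupies $t\in[0,2\pi)$, and $\langle\cdot\rangle$ denotes the time average. The scheme has three steps.

(i) *Quantum state preparation.* Alice draws $x_1,\dots,x_N$ independently from an $M$-point constellation with probabilities $p_x>0$. The distribution is invariant under $x\to ix$, and $\mathbb E|x|^2=2\sigma^2>0$. This covers QPSK, shaped 256QAM and digitized Gaussian modulation. The drive and the emitted field are

$$u+iv=\mu\sum_{k=1}^N x_ke^{ikt},\qquad F=A\,[(1+\gamma)\sin u+i(1-\gamma)\sin v].\tag{1}$$

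This is Eq. (4) of [1], with frequency-independent IQ imbalance $\gamma=(G_1-G_2)/(G_1+G_2)$, $|\gamma|<1$. The attenuator sets $A$. Alice emits the coherent state $|\alpha\rangle$ with amplitudes $\alpha_j=\langle Fe^{-ijt}\rangle$ for all $j\in\mathbb Z$. We write

$$s=N\mu^2\sigma^2,\qquad r=\mu\max|x|,\qquad a_x=A\mu e^{-s/2}x,\qquad n=\mathbb E|a_x|^2=V_A/2.\tag{2}$$

Here $s$ is the drive variance per arm, $a_x$ is the nominal amplitude, and $V_A$ is the modulation variance.

(ii) *Quantum state measurement.* Bob heterodynes modes $1,\dots,N$ and obtains $Y=(Y_1,\dots,Y_N)$. Outcomes are normalized so that a coherent state gives its amplitude plus complex noise of unit variance.

(iii) *Post-processing.* Bob's finely discretized outcomes form the raw key. In parameter estimation and reverse reconciliation, Alice uses her knowledge of all $N$ symbols. Privacy amplification is applied to all subcarriers together.

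Eve applies the same arbitrary isometry to every OFDM symbol, acting on all emitted modes. The asymptotic SKR per OFDM symbol is the Devetak–Winter rate [14]

$$R=\inf_{\text{attacks}}\big[h(Y|E)-\ell\big],\qquad h(Y|E)=h(Y)-\chi(Y;E).\tag{3}$$

The reconciliation cost $\ell$ is at least $h(Y|x_1,\dots,x_N)$. The infimum runs over attacks that reproduce the statistics of a thermal-loss channel with transmittance $0<T<1$ and excess noise $\xi>0$.

Let $R_1$ be the single-carrier bound of [13] for the ideal states $|a_x\rangle$, recalled in Section 4.2. The reconciliation efficiency $\beta$ is measured against $\log_2(1+\mathrm{SNR})$. It is chosen so that $\beta\log_2(1+\mathrm{SNR})$ lies strictly below the mutual information of the ideal link.

**Theorem.** *Fix the constellation, $T$, $\xi$, $\beta$ and a value of $V_A$ for which $R_1>0$. There are positive constants $s_0,s_1,\gamma_0,C$ such that the following hold for $|\gamma|\le\gamma_0$, $r\le1/2$ and every $N$.*

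*(a) If $s\le s_0$, then at this $V_A$,*

$$R\ge NR_1-C\,[N(s^2+|\gamma|^2)+s]\ge NR_1/2.\tag{4}$$

*(b) If $s\ge s_1$, then $R\le0$ for every $A$, even with perfect reconciliation.*

*Consequently, as $\mu\to0$, the SKR maximized over $N$ and $A$ is $\Theta(\mu^{-2})$, and so is every optimal $N$.*

## 3. Modulation model of the multi-carrier CV-QKD

Fix a subcarrier $k$ and let $z=(x_j)_{j\ne k}$. Write $\alpha(x,z)$ for the emitted amplitudes when $x_k=x$, and define

$$d_x(z)=\alpha(x,z)-\alpha(0,z),\qquad \Gamma_{xy}=\mathbb E_z\langle d_x(z)|d_y(z)\rangle.\tag{5}$$

Up to a phase, $|\alpha(x,z)\rangle$ is the coherent state $|d_x(z)\rangle$ displaced by $\alpha(0,z)$. This displacement contains all intermodulation among the other subcarriers, and Alice knows it. The dependence on $x$ is described by the Gram matrix $\Gamma$ and by the in-band component $d_{x,k}$. Set

$$\delta_1=r^2+\tfrac14Nr^4,\qquad \delta_2=9Nr^4,\qquad \Lambda=4(1+|\gamma|)^2A^2r^2.$$

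At fixed $s$ and $V_A$, $\Lambda$ is constant and $\delta_1,\delta_2=O(1/N)$.

**Proposition.** *Let $P=(1+|\gamma|^2)\cosh s$, $S=1-|\gamma|^2$ and*

$$\Gamma^\infty_{xy}=\exp\!\big[-\tfrac P2|a_x-a_y|^2+iS\,\mathrm{Im}(a_x^*a_y)\big].\tag{6}$$

*For all $N$ and $k$,*

$$|\Gamma_{xy}-\Gamma^\infty_{xy}|\le\delta_\Gamma:=\Lambda\delta_1+\tfrac12\Lambda^2\delta_2.\tag{7}$$

*Moreover, with $J=\tfrac12(1+|\gamma|^2)e^s$,*

$$|\mathbb E_zd_{x,k}-a_x|^2\le J|a_x|^2\delta_1^2,\qquad \mathrm{Var}_z\,d_{x,k}\le J|a_x|^2\delta_2.\tag{8}$$

Equation (6) is the Gram matrix of the states $|\sqrt{P_+}\,a_x\rangle|\sqrt{P_-}\,a_x^*\rangle$, where $P_\pm=(P\pm S)/2$. Intermodulation thus acts as an ordinary leakage and a phase-conjugate leakage, each of relative power about $s^2/4$. For bounded $s$, the excess noise left by Eq. (8) is only $O(V_A\mu^4N)$.

### 3.1 Averages over the other subcarriers

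Let $U+iV=\mu\sum_{j\ne k}x_je^{ijt}$, and let $\varphi(t),\varphi'(t)$ be deterministic and bounded in modulus by $r$. We need the following functions $f$ and constants $f_\infty$.

| $f$ | $f_\infty$ |
|---|---|
| $\cos(U+\varphi)\cos(U+\varphi')$, or the same with $V$ | $(1+e^{-2s})/2$ |
| $\cos(U+\varphi)\cos(V+\varphi')$ | $e^{-s}$ |
| $\cos(U+\varphi)$, or the same with $V$ | $e^{-s/2}$ |

We claim that every deterministic complex weight $\psi(t)$, with $\|\psi\|^2=\langle|\psi|^2\rangle$, satisfies

$$|\mathbb E\langle\psi f\rangle-\langle\psi\rangle f_\infty|\le\delta_1\|\psi\|,\qquad \sqrt{\mathrm{Var}\langle\psi f\rangle}\le\sqrt{\delta_2}\,\|\psi\|.\tag{9}$$

For the last row, both bounds can be halved.

*Mean.* The product-to-sum formula reduces $f$ to cosines of $L=2U$, $2V$, $U\pm V$, $U$ or $V$, with deterministic phase shifts, plus a deterministic term. Each $L$ is a sum of $N-1$ independent symmetric terms $L_j$. They satisfy $|L_j|\le cr$ and $\mathbb EL_j^2=c^2s/N\le c^2r^2/2$, where $c\in\{2,\sqrt2,1\}$.

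Both $\mathbb E\cos L_j$ and $e^{-c^2s/2N}$ exceed $1-c^2s/2N$ by an amount in $[0,c^4r^4/32]$. Hence

$$\big|\mathbb E\cos L-e^{-c^2s(N-1)/2N}\big|\le Nc^4r^4/32.$$

This contributes at most $Nr^4/4$ to $|\mathbb Ef-f_\infty|$. By symmetry, a phase shift $\phi$ multiplies $\mathbb E\cos L$ by $\cos\phi$. After the Gaussian value is substituted, the shifts lower the mean by between $0$ and $r^2$. The missing $k$-th factor raises it by between $0$ and $r^2/2$. Thus $|\mathbb Ef-f_\infty|\le\delta_1$ at every $t$. For the last row, the three contributions are at most $Nr^4/32$, $r^2/2$ and $r^2/4$.

*Variance.* Put $G=\langle\psi f\rangle$, and let $G_j$ be its value with $x_j$ set to zero. The Efron–Stein inequality [15, Theorem 3.1] gives $\mathrm{Var}\,G\le\sum_j\mathbb E|G-G_j|^2$.

Regard $\omega_j(t)=\mu x_je^{ijt}$ as a vector in the $(U,V)$ plane. The Hessian of $f$ has norm at most 2, so

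$$|G-G_j-\langle\psi\,\nabla f\cdot\omega_j\rangle|\le r^2\|\psi\|.$$

The functions $\omega_j$ are orthogonal and have norm at most $r$. Bessel's inequality therefore gives

$$\sum_j|\langle\psi\,\nabla f\cdot\omega_j\rangle|^2\le r^2\langle|\psi|^2|\nabla f|^2\rangle.$$

Finally, $|\sin\phi|\le|\phi|$ gives $\mathbb E|\nabla f|^2\le4(\mathrm{Var}\,U+r^2)\le4Nr^2$. By Minkowski's inequality, $\sqrt{\mathrm{Var}\,G}\le3\sqrt N r^2\|\psi\|$. For the last row, the bounds on the gradient and the Hessian are both halved. This proves Eq. (9).

### 3.2 Proof of the Proposition

Write $u_x+iv_x=\mu xe^{ikt}$ and $u_\lambda=u_y+\lambda(u_x-u_y)$, and define $v_\lambda$ likewise. Then $|u_\lambda|,|v_\lambda|\le r$, and exactly

$$F(x,z)-F(y,z)=A\!\int_0^1\!\big[(1+\gamma)(u_x-u_y)\cos(U+u_\lambda)+i(1-\gamma)(v_x-v_y)\cos(V+v_\lambda)\big]d\lambda.\tag{10}$$

The overlap is $\langle d_x|d_y\rangle=e^K$, with

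$$K=-\tfrac12\|d_x-d_y\|^2+i\,\mathrm{Im}(d_x,d_y).$$

By Parseval's identity and Eq. (10), $K$ is a sum of $\lambda$-averages of terms $\langle\psi f\rangle$. Each $\psi$ is a constant times a product of two sinusoids. Such a product has norm at most $\sqrt{3/8}$ times the product of the amplitudes.

- In $\mathrm{Re}\,K$, the amplitudes are at most $2r$. The moduli of the constants sum to $\tfrac12A^2(|1+\gamma|^2+|1-\gamma|^2+4|\mathrm{Im}\,\gamma|)\le A^2(1+|\gamma|)^2$.
- In $\mathrm{Im}\,K$, the amplitudes are at most $r$. The moduli of the constants sum to $2A^2(1-|\gamma|^2)$.

The total weight is therefore at most $6\sqrt{3/8}\,(1+|\gamma|)^2A^2r^2\le\Lambda$.

Now replace each $f$ by $f_\infty$ and use

$$\langle(u_x-u_y)^2\rangle=\langle(v_x-v_y)^2\rangle=\tfrac12\mu^2|x-y|^2,\qquad \langle(u_x-u_y)(v_x-v_y)\rangle=0,$$

together with $\langle u_xv_y-v_xu_y\rangle=\mu^2\,\mathrm{Im}(x^*y)$. The result is the exponent $K_\infty$ of Eq. (6). Equation (9) then gives $|\mathbb EK-K_\infty|\le\Lambda\delta_1$ and $\mathrm{Var}\,K\le\Lambda^2\delta_2$.

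On the half-plane $\mathrm{Re}\,K\le0$, the first two derivatives of $e^K$ have modulus at most 1. Hence

$$|\mathbb Ee^K-e^{K_\infty}|\le|\mathbb EK-K_\infty|+\tfrac12\mathrm{Var}\,K,$$

which proves Eq. (7).

For Eq. (8), take $y=0$ in Eq. (10), multiply by $e^{-ikt}$ and average over time. Replacing $f$ by $f_\infty$ gives $a_x$. The total weight is at most $A(|1+\gamma|+|1-\gamma|)\mu|x|/\sqrt2\le2\sqrt J\,|a_x|$. The halved bounds in Eq. (9) complete the proof. ∎

## 4. Performance evaluation of multi-carrier CV-QKD

### 4.1 Reduction to single carriers

Define the corrected outcome $Y_k'=Y_k-\sqrt T\,\alpha_k(0,z)$. Bob never needs to know this correction, because Alice applies it in her decoder and in parameter estimation.

Let $B_{\ne k}$ denote Bob's other modes. The chain rule and data processing give

$$h(Y|E)=\sum_kh(Y_k|E\,Y_{<k})\ge\sum_kh(Y_k|E\,B_{\ne k}\,z)=\sum_kh(Y_k'|E\,B_{\ne k}\,z).\tag{11}$$

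The last equality holds because the correction is a function of $z$.

For each $z$, introduce an $M$-dimensional register and the state

$$\sum_x\sqrt{p_x}\,|x\rangle\otimes\mathcal D(\alpha(0,z))|d_x(z)\rangle,$$

where $\mathcal D$ is the displacement operator. Measuring the register reproduces the actual source. Apply Eve's isometry, displace Bob's $k$-th mode by $-\sqrt T\alpha_k(0,z)$, keep only that mode and the register, and average over $z$.

The resulting bipartite state reproduces the joint distribution of $(x_k,Y_k')$. Whatever the attack, its register marginal is

$$\rho=\sum_{x,y}\sqrt{p_xp_y}\,\Gamma_{yx}\,|x\rangle\langle y|.\tag{12}$$

It has a purifying system $E_k$ that contains $E$, $B_{\ne k}$ and a copy of $z$. Each term of Eq. (11) is therefore at least $h(Y_k')-\chi(Y_k';E_k)$.

Since $h(Y_k|x_1,\dots,x_N)\le h(Y_k'|x_k)$, the subcarriers can be reconciled separately. The cost is $h(Y_k')-\beta I_k$, where $I_k$ is the Gaussian capacity at the observed SNR, provided $\beta I_k\le I(x_k;Y_k')$. Thus

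$$R\ge\sum_{k=1}^N\big[\beta I_k-\sup\chi(Y_k';E_k)\big].\tag{13}$$

Each supremum is an ordinary single-carrier problem, taken over states with marginal (12) and the observed statistics. Image bands and out-of-band products all enter through $\Gamma$.

### 4.2 Key rate for an arbitrary constellation

We bound Eq. (13) by the argument of [13], with the marginal $\rho$ in place of the ideal one. Let $\rho_0$ be Eq. (12) for the ideal states $|a_x\rangle$. It is invertible, since distinct coherent states are linearly independent. Define

$$X=\mathrm{diag}(a_x),\qquad \Omega=\rho_0^{1/2}X^\dagger\rho_0^{-1/2},\qquad \Theta=\mathrm{diag}(\vartheta_x),\quad \vartheta_x=(\Omega^\dagger\rho_0)_{xx}/p_x.$$

The map $\mathcal V=\big(\sum_x\sqrt{p_x}\,|a_x^*\rangle\langle x|\big)\rho_0^{-1/2}$ is an isometry from the register into a bosonic mode. It satisfies $\hat a\mathcal V=\mathcal V\Omega$. The source then fixes

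$$n_A=\mathrm{tr}(\rho\,\Omega^\dagger\Omega),\qquad c=\mathrm{Re}\,\mathrm{tr}(\rho\,\Omega X),\qquad w=\mathrm{tr}[\rho(\Omega-\Theta^\dagger)(\Omega^\dagger-\Theta)].\tag{14}$$

Parameter estimation supplies

$$\tau=\frac{\mathrm{Re}\,\mathbb E[a_x^*Y_k']}{n},\qquad \nu=\mathbb E|Y_k'-\tau a_x|^2-1,\qquad \kappa=\mathrm{Re}\,\mathbb E[\vartheta_x^*(Y_k'-\tau a_x)].$$

Bob's corrected mode $\hat b$ has mean photon number $n_B=\tau^2n+\nu$, and $I_k=\log_2[1+\tau^2n/(1+\nu)]$.

Let $\Psi$ purify the bipartite state, and put $\hat b'=\hat b-\tau X$. Then $\|\hat b'\Psi\|^2=\nu$ and

$$\langle\Psi|\Omega\hat b|\Psi\rangle=\tau\,\mathrm{tr}(\rho\,\Omega X)+\langle\Theta\Psi|\hat b'\Psi\rangle+\langle(\Omega^\dagger-\Theta)\Psi|\hat b'\Psi\rangle.$$

By the Cauchy–Schwarz inequality, the real part of this correlation is at least

$$Z=\tau c+\kappa-\sqrt{w\nu}.\tag{15}$$

A negative $Z$ is replaced by zero.

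Gaussian extremality [16], in the form stated in Section 3 of [13], bounds the Holevo information of a heterodyne outcome in terms of $n_A$, $n_B$ and a lower bound $Z\ge0$ on this correlation:

$$\chi\le\chi_G=g(n_+)+g(n_-)-g\Big(n_A-\frac{Z^2}{n_B+1}\Big),\tag{16}$$

with $g(m)=(m+1)\log_2(m+1)-m\log_2m$ and

$$2n_\pm=\sqrt{(n_A+n_B+1)^2-4Z^2}-1\pm(n_A-n_B).$$

Each subcarrier thus contributes at least $R^{(k)}=\beta I_k-\chi_G$. At the ideal point $\rho=\rho_0$, $\tau=\sqrt T$, $\nu=T\xi/2$, $\kappa=0$, this expression is $R_1$.

**Proof of Theorem (a).** We first check that $R^{(k)}$ is smooth near the ideal point.

- We have $\nu>0$. Also $w>0$, since otherwise $X\rho_0^{1/2}=\rho_0^{1/2}\Theta$. As the $a_x$ are distinct, this would make $\rho_0$ diagonal, which is impossible for coherent states.
- We have $Z>0$, since $Z=0$ gives $\chi_G=g(n_B)\ge I_k$ and contradicts $R_1>0$.
- Cauchy–Schwarz in the ideal source state gives $c^2\le n(n+1)$. Hence $Z^2<Tn(n+1)\le\min\{n_B(n+1),\,n(n_B+1)\}$, so all three arguments of $g$ are positive.

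On the thermal-loss channel, $Y_k'$ equals $\sqrt T\,d_{x,k}$ plus independent Gaussian noise of variance $1+T\xi/2$. For $s\le1$ and fixed $V_A$, $\Lambda$ is bounded and $\delta_1+\delta_2=O(s/N)$.

By Eq. (8), $\tau$, $\nu$ and $\kappa$ differ from their ideal values by $O(s/N)$. By Eqs. (6) and (7), $\rho-\rho_0=O(s^2+|\gamma|^2+s/N)$. The condition $\beta I_k\le I(x_k;Y_k')$ persists by continuity. Therefore

$$R^{(k)}\ge R_1-C(s^2+|\gamma|^2+s/N)$$

uniformly in $k$ and $N$. Summing over $k$ and taking $s_0,\gamma_0$ small gives Eq. (4). ∎

### 4.3 QPSK modulation protocol

For QPSK, the Fourier basis $|j\rangle$, $j\in\mathbb Z_4$, diagonalizes $\rho_0$, with eigenvalues

$$\lambda_j=e^{-n}\sum_{m\ge0}\frac{n^{4m+j}}{(4m+j)!}.$$

Put $c_j^2=n\lambda_{j-1}/\lambda_j$ and $\bar c=\sum_j\lambda_jc_{j+1}$. Then $X|j\rangle=\sqrt n\,|j+1\rangle$, $\Omega|j\rangle=c_j|j-1\rangle$ and $\Theta=\bar cX/\sqrt n$, so $\kappa=0$.

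The three operators in Eq. (14) are diagonal, with entries $c_j^2$, $\sqrt n\,c_{j+1}$ and $(c_{j+1}-\bar c)^2$. The state $\rho^\infty$ built from Eq. (6) has eigenvalues

$$\lambda_j^\infty=\tfrac14\big[1+2e^{-Pn}\cos(Sn-j\pi/2)+(-1)^je^{-2Pn}\big].\tag{17}$$

By Eq. (7), $\rho-\rho^\infty$ is traceless and has Frobenius norm at most $\sqrt3\,\delta_\Gamma/2$. The error in each trace is at most this norm times the Frobenius norm of the operator's traceless part.

We take the parameters of [1]: $x=\pm1\pm i$, $\mu=0.01$, $V_A=0.45$, $\xi=0.007$ and $\beta=0.95$. Its gain imbalance $0.98$ and skew $\pi/50$ give $|\gamma|^2=9.68\times10^{-4}$. We assume ideal detection and 25 km of fiber at 0.2 dB/km.

For $N=1000$ we have $s=0.1$, $\delta_1=2.1\times10^{-4}$, $\delta_2=3.6\times10^{-4}$ and $\delta_\Gamma<4.3\times10^{-4}$. Equation (17) gives

$$\lambda^\infty=(0.797670,\ 0.179894,\ 0.020288,\ 0.002148).$$

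The errors in $n_A$, $c$ and $w$ are at most $1.94\,\delta_\Gamma$, $0.53\,\delta_\Gamma$ and $0.77\,\delta_\Gamma$. The table evaluates the closed formulas by hand at $\tau=\sqrt T$, with each error taken in the unfavorable direction.

| Quantity | Ideal single carrier | Any subcarrier, $N=1000$ |
|---|---|---|
| $n_A$ | 0.22500 | 0.22811 |
| $c$ | 0.51597 | 0.51552 |
| $w$ | 0.03541 | 0.03652 |
| $\nu/T$ | 0.003500 | 0.003545 |
| $\beta I_k$ (bit) | 0.09410 | 0.09410 |
| $\chi_G$ (bit) | 0.08726 | 0.09017 |
| SKR (bit) | 0.00684 | 0.00393 |

Equation (8) also allows $|\tau/\sqrt T-1|\le1.6\times10^{-4}$, which changes the last entry by less than $2\times10^{-5}$. The total SKR therefore exceeds 3.8 bits per OFDM symbol, more than 550 times the single-carrier value. At the same distance, Ref. [1] finds the optimum $N=43$, hence a gain of at most 43, and no key beyond $N\approx60$.

### 4.4 Upper bound on the carrier number

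We now prove Theorem (b), taking $\gamma_0\le1/2$. The idea is that an overdriven modulator emits most of its power out of band, which lets Eve demodulate the symbols. Below, $C$ and $C'$ denote positive constants independent of $N$, $\mu$ and $A$.

Eve places a beam splitter of transmittance $T$ on all modes. She heterodynes the reflected light and obtains $W_j=\sqrt{1-T}\,\alpha_j+\text{noise}$. She also adds to Bob's modes independent Gaussian displacements $\zeta_k$ of variance $T\xi/2$, which she records. This reproduces the thermal-loss channel exactly.

Let $\mathbf x=(x_1,\dots,x_N)$ and $n_{\rm in}=N^{-1}\sum_{k=1}^N\mathbb E|\alpha_k|^2$. Then

$$\begin{aligned}R&\le I(\mathbf x;Y|W,\zeta)-N\log_2(1+T\xi/2)\\&\le\min\{H(\mathbf x|W),\,N\log_2(1+Tn_{\rm in})\}-N\log_2(1+T\xi/2).\end{aligned}\tag{18}$$

There is no key if $n_{\rm in}\le\xi/2$. It remains to show that $H(\mathbf x|W)/N\to0$ uniformly as $s\to\infty$ when $n_{\rm in}>\xi/2$. Note that $r\le1/2$ implies $N\ge8s$, so $N\to\infty$ as well.

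*Step 1: the in-band fraction is small.* Let $f=\sin u$; the case $\sin v$ is identical. The variable $u(t)\pm u(t+\Delta)$ has variance $2s[1\pm\varrho(\Delta)]$, where $\varrho(\Delta)=N^{-1}\sum_{j=1}^N\cos j\Delta$. Its independent summands are bounded by $2r\le1$.

We use $0\le\cos\phi\le1-\phi^2/3$ for $|\phi|\le1$. We also use the Dirichlet-kernel estimate $1-|\varrho(\Delta)|\ge C'\min(1,N^2\Delta^2)$, valid for $N\ge2$ and $|\Delta|\le\pi$. Together they give

$$|\mathbb Ef(t)f(t+\Delta)|\le e^{-\frac23s(1-|\varrho|)}\le e^{-\frac23C's\min(1,N^2\Delta^2)}.$$

The mean energy of $f$ in modes $1,\dots,N$ is at most twice the average of this correlation against the Fejér kernel of order $2N$. That kernel is nonnegative, has mean 1 and is bounded by $2N$. The energy is therefore at most $C/\sqrt s$. It follows that $Nn_{\rm in}\le CA^2/\sqrt s$, and hence $N/A^2\le C/\sqrt s$.

*Step 2: Eve learns the waveform.* Let $\tilde{\mathbf x}$ be a sample from the posterior of $\mathbf x$ given $W$. It has the same marginal distribution as $\mathbf x$. A tilde marks quantities computed from it, and $\|\cdot\|_p$ now averages over both time and randomness.

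In complex Gaussian noise, the derivative of the mutual information in nats with respect to the SNR equals the minimum mean-square error (MMSE), which is nonincreasing [17]. Hence $(1-T)\,\mathrm{MMSE}\le N\ln M$. Moreover, $\|F-\tilde F\|_2^2=2\,\mathrm{MMSE}$.

Write $F=A(\Phi+\gamma\Phi^*)$ with $\Phi=\sin u+i\sin v$. Then

$$\|\Phi-\tilde\Phi\|_2^2\le\frac{2N\ln M}{(1-T)(1-|\gamma|)^2A^2}\le\frac C{\sqrt s}.\tag{19}$$

*Step 3: Eve learns the squared slope.* Put $\partial=(N\sqrt s)^{-1}d/dt$ and

$$y=\partial(u+iv)=\frac i{\sigma\sqrt N}\sum_{j=1}^N\frac jN\,x_je^{ijt}.$$

Hoeffding's inequality gives $\|\partial^lu\|_p\le C_p\,s^{-(l-1)/2}$ for $1\le l\le4$ and every finite $p$. For $s\ge1$, the first four $\partial$-derivatives of $f=\sin u$ are therefore bounded in these norms.

By Parseval's identity and Hölder's inequality,

$$\|\partial^l(f-\tilde f)\|_2\le\|f-\tilde f\|_2^{1-l/4}\,\|\partial^4(f-\tilde f)\|_2^{l/4}.$$

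This tends to zero for $l\le2$, by Eq. (19). Now apply the Teager–Kaiser energy operator [18]:

$$(\partial f)^2-f\,\partial^2f=(\partial u)^2-\sin u\cos u\;\partial^2u.$$

The last term is $O(s^{-1/2})$. Thus $(\partial u)^2-(\partial\tilde u)^2\to0$ in $L^1$. It is bounded in $L^4$, so it also tends to zero in $L^2$.

The same holds for $v$, and hence for $\mathrm{Re}(y^2-\tilde y^2)$. The function $y^2-\tilde y^2$ has only positive frequencies, so its norm is $\sqrt2$ times that of its real part. Therefore

$$\epsilon:=\|y^2-\tilde y^2\|_2\to0.\tag{20}$$

*Step 4: the remaining signs have little entropy.* Fix an integer $m\ge3$ and sample at the $mN$ points $t_l=2\pi l/(mN)$. Choose signs $b_l=\pm1$ that minimize $e_l=|y_l-b_l\tilde y_l|$. Then $e_l^2\le|y_l^2-\tilde y_l^2|$.

The frequencies of $y^2-\tilde y^2$ lie in $[2,2N]$. The discrete Parseval identity therefore shows that the average of $\mathbb Ee_l^2$ over $l$ is at most $\epsilon$.

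If $b_l\ne b_{l+1}$, then

$$2|y_l|\le|y_l-y_{l+1}|+|\tilde y_l-\tilde y_{l+1}|+e_l+e_{l+1}.$$

With $\eta=m^{-2/3}$, a sign change thus requires either $|y_l|\le2\eta$ or that one of the four terms exceeds $\eta$. These events are bounded as follows.

- The variable $y_l$ has isotropic covariance, with variance at least $1/3$ per component, and independent summands of size $O(N^{-1/2})$. The Berry–Esseen theorem for convex sets in the plane [19] gives $\Pr(|y_l|\le2\eta)\le C(\eta^2+N^{-1/2})$.
- Each increment has fourth moment at most $Cm^{-4}$, so it exceeds $\eta$ with probability at most $Cm^{-4/3}$.
- By Markov's inequality, the average of $\Pr(e_l>\eta)$ is at most $\epsilon m^{4/3}$.

The mean probability $q$ of a sign change therefore satisfies

$$q\le C\big(m^{-4/3}+N^{-1/2}+\epsilon m^{4/3}\big).$$

By concavity of the binary entropy $h_2$, the sign sequence has entropy $H(b)\le1+mN\,h_2(q)$.

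*Step 5: decoding.* Given $\tilde{\mathbf x}$ and $b$, the discrete Fourier transform of $b_l\tilde y_l$ yields estimates $\hat x_j$ with

$$\frac1{\sigma^2N}\sum_{j=1}^N(j/N)^2\,\mathbb E|x_j-\hat x_j|^2\le\epsilon.$$

Round each estimate to the nearest constellation point, and count all indices $j\le\epsilon^{1/3}N$ as possible errors. Markov's inequality bounds the mean symbol error probability by $p_e\le C\epsilon^{1/3}$. Data processing and Fano's inequality give

$$H(\mathbf x|W)\le H(\mathbf x|\tilde{\mathbf x})\le H(b)+N\,[h_2(p_e)+p_e\log_2M].$$

For large fixed $m$, this shows $\limsup_{s\to\infty}H(\mathbf x|W)/N\le m\,h_2(Cm^{-4/3})$. The right side tends to zero as $m\to\infty$. All estimates are uniform in $N$, $\mu$ and $A$, so Eq. (18) proves part (b).

Finally, $R\le H(\mathbf x)\le N\log_2M$ always holds. Combining this with parts (a) and (b) gives

$$\frac{R_1}2\Big\lfloor\frac{s_0}{\mu^2\sigma^2}\Big\rfloor\le\sup_{N,A}R\le\frac{s_1\log_2M}{\mu^2\sigma^2}.\tag{21}$$

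An optimal $N$ is less than $s_1/(\mu^2\sigma^2)$ by part (b). It is at least the left side of Eq. (21) divided by $\log_2M$. This completes the proof of the Theorem. ∎

## 5. Conclusion

We have derived an all-order model of the OFDM transmitter and a security proof that accounts for every mode it emits. Intermodulation consists of a displacement known to Alice, a leakage governed by $\cosh s$, and a residual excess noise of order $\mu^4N$. At a small fixed total drive, the SKR grows linearly in $N$. At a fixed modulation index, the optimal carrier number and the maximal SKR are both $\Theta(\mu^{-2})$, compared with $O(\mu^{-1})$ in the earlier model.

The results are asymptotic and concern collective attacks and a characterized modulator. As in [1], rates are counted per OFDM symbol, so more carriers at fixed spacing need more bandwidth. The constants depend on the constellation, and the converse fixes the order of the optimum but not its prefactor. Leakage through a cyclic prefix can be included in $\Gamma$ in Eq. (12), but it is not part of the closed form (6). Finite-size effects and the inter-carrier phase noise present in experiments [2] remain to be treated.
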